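\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{D}[theorem]{Definition}

\title{Matrix Solutions of Quiver Relations via Block Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any $m^{\lfloor \ell/3\rfloor}/\ell$ homogeneous equations of degree $\ell$ in $m$ non-commuting variables have a common matrix solution that is not nilpotent. The exponent $1/3$ is exact among solutions with a one dimensional graded piece. The construction extends to quivers and to relations in several degrees, where it gives families of simple modules of quadratically growing dimension. As an application, on a strongly connected quiver with more arrows than vertices, every superpotential of large weighted degree has non-proper Donaldson-Thomas moduli spaces.
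\end{abstract}

\maketitle

\section{Introduction to Block Reduction.}

The invariants of Thomas \cite{thomas} are degrees of virtual cycles, so their definition needs a proper moduli space. The virtual motives of \cite{BBS} do not. For a quiver whose superpotential has a linear factor, Morrison \cite{morrison} computes them from the varieties of matrix solutions of a smaller system of relations. Both constructions lead to a question about quiver relations themselves. When does a system of homogeneous non-commutative equations have a matrix solution that is not nilpotent?

For scalar solutions the answer is classical. Fewer than $m$ homogeneous equations in $m$ variables have a non-zero solution, and $m$ general equations have none, whatever their degree. Counting matrix entries suggests the same answer in every rank. We show that in fact the number of equations may grow exponentially with the degree.

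Let $A$ be the quotient of the free algebra on $m\geq2$ generators, over an algebraically closed field, by $r$ homogeneous relations of degree $\ell\geq3$. Our main result (Theorem \ref{one}) is
\[
\boxed{\ r\leq m^{\lfloor \ell/3\rfloor}/\ell\quad\Longrightarrow\quad A\text{ has a non-nilpotent finite dimensional module.}\ }
\]
There is no assumption on the coefficients. If the bound on $r$ is divided by $8$, then $A$ also contains a free algebra on two generators. It then has families of $n$ dimensional simple modules depending on at least $cn^2$ parameters, for some $c>0$ and infinitely many $n$. The same conclusions hold for quivers, and with a smaller exponent they hold for relations in any bounded number of large degrees (Theorem \ref{several}).

The method reduces the problem to commutative algebra. We cut paths into blocks of length $N$ and look for a single linear functional on blocks. Each relation imposes polynomial equations on this functional. When $N$ is close to $2\ell/3$ there are fewer equations than unknowns.

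The modules obtained in this way are periodically graded and have a one dimensional graded piece. For such modules the exponent is exact: general relations admit none as soon as $r>\ell\, m^{\ell/3+3}$ (Theorem \ref{sharp}).

The closest earlier work concerns a problem of Zelmanov \cite{zelmanov} on small quotients of Golod-Shafarevich algebras. Bartholdi and Smoktunowicz \cite{BS} construct quotients of polynomial growth. Smoktunowicz \cite{smok} constructs free subalgebras and prime noetherian quotients of linear growth, for a subexponential number of relations whose degrees satisfy sparseness conditions. Cutting words into blocks is already central to these papers. Here the number of relations is exponential, and no condition is placed on the relative position of the degrees. Exponential growth of algebras defined by superpotentials is proved in \cite{IS,ISh}.

Our modules can also be read as finitely correlated states in the sense of \cite{FNW}. In that language the case $\ell=2$ is studied in \cite{MFG}. The word \emph{large} below is borrowed from group theory \cite{BP}.

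Two limitations should be stated. We do not know whether general relations beyond the exponent $1/3$ have non-nilpotent finite dimensional solutions of some other kind. Also, our application in Section \ref{secdt} concerns the geometry of the Donaldson-Thomas moduli spaces, and it does not compute their virtual motives.

\section{Quiver with Relations.}

Let $\KK$ be an algebraically closed field. Throughout, $Q$ is a finite strongly connected quiver with more arrows than vertices, and $o$ is an arbitrary fixed vertex. The adjacency matrix of $Q$ has spectral radius $\rho>1$.

Paths are composed from left to right, the path algebra $\KK Q$ is graded by length, and modules are right modules. We write $|u|$ for the length of a path $u$. For homogeneous elements $R_1,\dots,R_r$ of degrees $\ell_1,\dots,\ell_r$ put
\[ A=\KK Q/(R_1,\dots,R_r). \]
A module is \emph{nilpotent} if all sufficiently long paths act on it by zero.

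Let $p(n)$ be the number of paths of length $n\geq0$. Let $C_N$ be the span of the closed paths of length $N$ at $o$, and put $c(N)=\dim C_N$. By the Perron-Frobenius theorem there are integers $C,h\geq1$ such that
\begin{equation}\label{growth}
p(n)\leq C\rho^n\ \text{ for all }n\geq0,\qquad c(N)\geq \rho^N/C\ \text{ for all }N\in h\ZZ_{>0}.
\end{equation}
For the quiver with one vertex and $m\geq 2$ loops we have $\rho=m$ and $p(n)=c(n)=m^n$.

When $N$ is fixed, $\|a\|$ denotes the distance from $a$ to $N\ZZ$. The points $0,i,i+\ell$ cut a circle of length $N$ into three arcs, and each arc is at least as long as the distance between its ends. Hence
\begin{equation}\label{circle}
\|i\|+\|i+\ell\|\leq N-\|\ell\|.
\end{equation}

\section{Block Maps.}

Write $F^{(s)}=\KK\langle y_1,\dots,y_s\rangle$, the path algebra of the quiver with $s$ loops.

\begin{D}
A block map of length $N$ and rank $s$ is a surjective linear map
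\[ \varphi=\sum_{a=1}^s\varphi_a\, y_a\;:\;C_N\longrightarrow \KK y_1\oplus\dots\oplus\KK y_s. \]
\end{D}

Thus $\varphi_1,\dots,\varphi_s$ are independent linear functionals on $C_N$. A block map extends to a linear map $\Phi:\KK Q\to F^{(s)}$. If $w_1,\dots,w_b$ are closed paths of length $N$ at $o$, set
\[ \Phi(w_1\cdots w_b)=\varphi(w_1)\cdots\varphi(w_b). \]
The trivial path at $o$ is sent to $1$, and all remaining paths are sent to $0$. Checking on paths gives
\begin{equation}\label{mult}
\Phi(xx')=\Phi(x)\Phi(x')
\end{equation}
whenever $x$ or $x'$ is homogeneous of degree divisible by $N$. Define a homogeneous two-sided ideal
\[ J_\varphi=\{x\in\KK Q\mid \Phi(uxv)=0\text{ for all paths }u,v\}. \]
By (\ref{mult}) it is enough to test paths $u,v$ of length less than $N$.

\begin{D}
A block map $\varphi$ solves the relations if $R_1,\dots,R_r\in J_\varphi$. We call $A$ large if some block map of rank $2$ solves its relations.
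\end{D}

Block maps can be composed.

\begin{lemma}\label{compose}
Let $\varphi$ be a block map for $Q$ of length $N$ and rank $s\geq2$. Suppose that the quotient of $F^{(s)}$ by the elements $\Phi(uR_jv)$, with $1\leq j\leq r$ and $|u|,|v|<N$, is large. Then $A$ is large.
\end{lemma}

\begin{proof}
Let $\psi$ be a block map for $F^{(s)}$, of length $N'$ and rank $2$, solving these relations, and let $\Psi$ be its extension. The map $\Phi$ sends $C_{NN'}$ onto the degree $N'$ part of $F^{(s)}$. So $\psi\circ\Phi$ is a block map for $Q$ of length $NN'$ and rank $2$, and by (\ref{mult}) its extension is $\Psi\circ\Phi$. For arbitrary paths $u,v$, equation (\ref{mult}) shows that $\Phi(uR_jv)$ lies in the ideal generated by the listed elements. This ideal is contained in $J_\psi$, on which $\Psi$ vanishes.
\end{proof}

\section{Representations from Block Maps.}

In this section $\varphi$ is a block map of length $N$ and rank $s$ that solves the relations. Choose $c_1,\dots,c_s\in C_N$ with $\varphi(c_a)=y_a$. For any $A$-module $M$, the space $M_o$ at the vertex $o$ is an $F^{(s)}$-module on which $y_a$ acts as $c_a$. Put
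\[ \Delta=\sum_{i=0}^{N-1}p(\|i\|). \]

\begin{lemma}\label{module}
Let $Y$ be an $F^{(s)}$-module of dimension $n$. There is a $\ZZ/N$-graded $A$-module $M(Y)$ of dimension at most $\Delta n$ whose degree zero part is $Y$. This part is an $F^{(s)}$-submodule of $M(Y)_o$.
\end{lemma}

\begin{proof}
For $0\leq i<N$ let $P_i$ be the span of the paths of length $i$ starting at $o$, and put $\widetilde M_i=Y\otimes P_i$. In particular $\widetilde M_0=Y$. The vector $y\otimes u$ is placed at the end vertex of $u$, and an arrow $\alpha$ acts by
\[
(y\otimes u)\cdot\alpha=\begin{cases} y\otimes u\alpha & \text{if }|u|<N-1,\\ y\cdot\Phi(u\alpha)\in\widetilde M_0&\text{if }|u|=N-1.\end{cases}
\]
This defines a graded $\KK Q$-module $\widetilde M$, in which
\begin{equation}\label{action}
(y\otimes u)\cdot w=y\cdot\Phi(uw)\qquad\text{whenever }N\text{ divides }|u|+|w|.
\end{equation}
Put $K_0=0$. For $0<i<N$ let $K_i\subset\widetilde M_i$ be the common kernel of all paths of length $N-i$. Then $K=\bigoplus K_i$ is a submodule, and (\ref{action}) gives $\widetilde M\cdot J_\varphi\subset K$. So $M(Y)=\widetilde M/K$ is an $A$-module. For $i>0$ its degree $i$ part is a quotient of $Y^{p(i)}$ and embeds in $Y^{p(N-i)}$, which gives the dimension bound.
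\end{proof}

Let $Z(\mathbf v)$ be the variety of isomorphism classes of simple $A$-modules with dimension vector $\mathbf v$. It is an open subset of the affine quotient of the representation variety of $A$. We write $|\mathbf v|$ for the total dimension.

\begin{prop}\label{families}
Suppose $s=2$. Then $c_1,c_2$ generate a free subalgebra of $A$. For every $n\geq1$ there is a dimension vector $\mathbf v$ with
\[ n\leq v_o,\qquad |\mathbf v|\leq\Delta n,\qquad \dim Z(\mathbf v)\geq n^2+1. \]
\end{prop}

\begin{proof}
The map $\Phi$ vanishes on $J_\varphi$, so it factors through $A$. It sends a polynomial in $c_1,c_2$ to the same polynomial in $y_1,y_2$. This proves freeness.

Let $\mathcal S_a$ be the affine variety of semisimple $F^{(2)}$-modules of dimension $a$. The simple modules form an open subset of $\mathcal S_n$ of dimension $2n^2-(n^2-1)=n^2+1$. Let $Y$ be one of them. By Lemma \ref{module}, some composition factor $S$ of $M(Y)$ has $Y$ as a composition factor of the $F^{(2)}$-module $S_o$. The dimension vector of $S$ satisfies $n\leq v_o$ and $|\mathbf v|\leq\Delta n$.

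For each of the finitely many such $\mathbf v$, form the fibre product
\[ Z(\mathbf v)\times_{\mathcal S_{v_o}}(\mathcal S_n\times\mathcal S_{v_o-n}), \]
using restriction to $F^{(2)}$ on the left and direct sum on the right. Direct sum has finite fibres, so this space has dimension at most $\dim Z(\mathbf v)$. We have just seen that the images of these spaces in $\mathcal S_n$ cover the simple locus. One of them therefore has dimension at least $n^2+1$.
\end{proof}

\section{Width Profiles.}

The converse to our existence theorem rests on the following inequality. It will be applied to the logarithms of the dimensions of a chain of vector spaces.

\begin{lemma}\label{profile}
Let $\ell$ be a positive integer, and let $g:[-\ell,\ell]\to[0,\infty)$ be $1$-Lipschitz with $g(0)=0$. For $x\in[0,\ell]$ put
\[ \gamma(x)=2\max_{[x-\ell,x]}g-g(x-\ell)-g(x). \]
Then $\gamma(x)\leq\ell/3$ for some $x\in[0,\ell]$, and $\gamma(e)\leq \ell/3+2$ for some integer $e\in[0,\ell]$.
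\end{lemma}

\begin{proof}
The function $\max_{[0,x]}g-\max_{[x-\ell,0]}g$ is continuous, non-positive at $x=0$ and non-negative at $x=\ell$. Choose $x_0$ at which the two maxima have a common value $H$. Choose $a\in[x_0-\ell,0]$ and $b\in[0,x_0]$ with $g(a)=g(b)=H$. Since $g(0)=0$, we have $b-a\geq2H$.

Let $x$ be the first point of $[x_0,a+\ell]$ at which $g$ equals $H$. If there is no such point, let $x=a+\ell$. In both cases $g\leq H$ on $[x_0-\ell,x]$, and $[x-\ell,x]$ contains $a$ and $b$. So the maximum of $g$ on $[x-\ell,x]$ is $H$.

If $g(x)=H$, then
\[ \gamma(x)=g(a)-g(x-\ell)\leq a-x+\ell\leq \ell-(b-a). \]
If $x=a+\ell$, then
\[ \gamma(x)=g(b)-g(x)\leq x-b=\ell-(b-a). \]
In either case $\gamma(x)\leq H$ too, because $g\geq0$. Hence
\[ \gamma(x)\leq\min(H,\ell-2H)\leq\ell/3. \]
Finally $\gamma$ is $4$-Lipschitz, so we may take $e$ to be an integer nearest to $x$.
\end{proof}

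\section{Results.}

We first count the equations that a block map has to satisfy.

\begin{prop}\label{count}
Let $1\leq N\leq\min_j\ell_j$, and put
\[ E=\sum_{j=1}^r\sum_{i=0}^{N-1}p(\|i\|)\,p(\|i+\ell_j\|),\qquad b=1+\max_j\lceil\ell_j/N\rceil. \]
If $c(N)\geq s^bE+s$, then some block map of length $N$ and rank $s$ solves the relations.
\end{prop}

\begin{proof}
Fix a relation $R$ of degree $\ell$ and an offset $0\leq i<N$. We need $\Phi(uRv)=0$ for all paths $u$ of length $i$ and all paths $v$ of the least length that makes $i+\ell+|v|$ divisible by $N$. The product $uRv$ occupies at most $b$ blocks. Call a block \emph{light} if $R$ fills less than half of it. Only the first and last blocks can be light. Since $\ell\geq N$, at least one block is not light.

Suppose the first block is light. Expand $R=\sum_w wR_w$ over the paths $w$ of length $N-i$. By (\ref{mult}),
\[ \Phi(uRv)=\sum_w\Phi(uw)\,\Phi(R_wv), \]
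so it suffices to require $\Phi(R_wv)=0$ for all $w$ and $v$. We therefore replace the elements $uR$ by the $p(N-i)$ elements $R_w$. If the first block is not light, then $i\leq N/2$ and we keep the $p(i)$ elements $uR$. Either way there are at most $p(\|i\|)$ elements.

Treat the last block of each of these in the same manner. If it is light, expand in the final letters and discard them. Otherwise complete it by all possible paths $v$. This multiplies the number of elements by at most $p(\|i+\ell\|)$.

Doing this for all relations and offsets gives at most $E$ homogeneous elements $T$, independent of $\varphi$, such that $\varphi$ solves the relations whenever all $\Phi(T)$ vanish. Only light blocks were discarded. So each $T$ has degree $b'N$ for some $1\leq b'\leq b$.

Extend the functionals $\varphi_a$ by zero to the other paths of length $N$. The condition $\Phi(T)=0$ consists of the scalar equations
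\[ (\varphi_{a_1}\otimes\dots\otimes\varphi_{a_{b'}})(T)=0,\qquad a_1,\dots,a_{b'}\in\{1,\dots,s\}. \]
There are at most $s^bE$ of these in total, and we solve them one functional at a time. Suppose that $\varphi_1,\dots,\varphi_{a-1}$ are independent and satisfy the equations that involve only them. Each equation with largest index $a$ is homogeneous of positive degree in $\varphi_a$. The common zero locus of these equations contains the origin, so by Krull's theorem it has dimension at least
\[ c(N)-s^bE\geq s>a-1. \]
Hence it contains a functional $\varphi_a$ outside the span of the preceding ones.
\end{proof}

By (\ref{growth}) and (\ref{circle}),
\begin{equation}\label{Ebound}
E\leq C^2N\rho^N\sum_{j=1}^r\rho^{-\|\ell_j\|},
\end{equation}
where $C=1$ for a quiver with one vertex. So we want the degrees to be far from the multiples of $N$.

\begin{theorem}\label{one}
Suppose that all $r\geq1$ relations have the same degree $\ell\geq3$.
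\begin{enumerate}
\item Let $Q$ have one vertex and $m\geq2$ loops. If $r\leq m^{\lfloor\ell/3\rfloor}/\ell$, then a block map of rank one solves the relations, and $A$ has a non-nilpotent simple module of dimension at most $3m^{(\ell+1)/3}$.
\item For the same quiver, if $r\leq m^{\lfloor\ell/3\rfloor}/(8\ell)$, then $A$ is large.
\item For arbitrary $Q$ there are $\kappa>0$ and $\ell_0$, depending only on $Q$, such that $A$ is large whenever $\ell\geq\ell_0$ and $r\leq\kappa\rho^{\ell/3}/\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first two parts take $N=\ell-\lfloor\ell/3\rfloor$. Then $N<\ell\leq 3N/2$, so $b=3$ and $\|\ell\|=\lfloor\ell/3\rfloor$.

In (1), inequality (\ref{Ebound}) gives $E\leq(N/\ell)m^N<c(N)$. So Proposition \ref{count} applies with $s=1$. Apply Lemma \ref{module} to $Y=\KK$ with $y_1$ acting as $1$. The element $c_1$ has eigenvalue $1$ on some composition factor of $M(Y)$, and this factor is not nilpotent. Its dimension is at most
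\[ \Delta=\sum_{i=0}^{N-1}m^{\|i\|}\leq3m^{N/2}\leq 3m^{(\ell+1)/3}. \]

In (2) we have $8E\leq(N/\ell)m^N\leq\frac45m^N$. Also $m^N\geq m^{\lfloor \ell/3\rfloor}\geq8\ell\geq24$. Hence $8E+2\leq m^N$, and Proposition \ref{count} applies with $s=2$.

In (3) choose a multiple $N$ of $h$ with $|N-2\ell/3|\leq h$. For large $\ell$ we have $N<\ell<2N$, so $b=3$ and $\|\ell\|\geq\ell/3-2h$. With $\kappa=(16C^3\rho^{2h})^{-1}$, inequality (\ref{Ebound}) gives $8E\leq\rho^N/(2C)$. So $8E+2\leq c(N)$ for large $\ell$.
\end{proof}

The matrices must be exponentially large when $r$ is exponentially large. Indeed, a non-nilpotent $m$-tuple of $n\times n$ matrices imposes at least one linear condition on each relation that it satisfies. So $r$ general relations have no such solution if $mn^2<r$.

Next we show that the exponent $1/3$ cannot be improved for solutions of the kind constructed above. Let $Q$ have one vertex and let the relations have degree $\ell$. Call a $\ZZ$-graded $A$-module $M$ \emph{pinched} if
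\[ \dim M_0=1\qquad\text{and}\qquad M_{-\ell}\cdot A_{2\ell}\neq0. \]
No condition is placed on the dimensions of the other graded pieces. Any block map that solves the relations gives a pinched module. To see this, take $Y=\KK$ with $y_1$ acting as $1$, and repeat the $\ZZ/N$-graded module $M(Y)$ periodically.

\begin{theorem}\label{sharp}
Let $Q$ have one vertex and $m\geq2$ loops, and let $r>\ell\,m^{\ell/3+3}$. For all $r$-tuples of relations of degree $\ell$ in a non-empty Zariski open set, $A$ has no pinched module. In particular no block map, of any length or rank, solves these relations.
\end{theorem}

\begin{proof}
Let $V$ be the span of the loops, and suppose that $M$ is pinched. Choose $x\in M_{-\ell}$ and a functional $\xi$ on $M_\ell$ with $\xi(xA_{2\ell})\neq0$. Let $z$ span $M_0$. Define non-zero functionals $\lambda,\mu$ on $V^{\otimes\ell}$ by
\[ x\cdot u=\lambda(u)z,\qquad \mu(v)=\xi(z\cdot v). \]
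For $0\leq j\leq\ell$ put
\[ L_j=\{\lambda(u\otimes-)\mid u\in V^{\otimes(\ell-j)}\},\qquad K_j=\{\mu(-\otimes v)\mid v\in V^{\otimes(\ell-j)}\}. \]
These are non-zero subspaces of $(V^*)^{\otimes j}$, with $L_0=K_0=\KK$ and
\begin{equation}\label{chain}
L_j\subset V^*\otimes L_{j-1},\qquad K_j\subset K_{j-1}\otimes V^*.
\end{equation}
Moreover $L_{j-1}$ is spanned by the $m$ contractions of $L_j$ in the first factor, and $K_{j-1}$ is spanned by the $m$ contractions of $K_j$ in the last factor. Write $d_{-j}=\dim L_j$ and $d_j=\dim K_j$. It follows that consecutive terms of $(d_{-\ell},\dots,d_\ell)$ differ by a factor of at most $m$.

Apply Lemma \ref{profile} to the piecewise linear interpolation of $\log_m d_j$. We obtain integers $a,e\geq0$ with $a+e=\ell$ such that $d=\max_{-a\leq j\leq e}d_j$ satisfies
\begin{equation}\label{window}
d^2\leq m^{\ell/3+2}\,d_{-a}d_e.
\end{equation}
For $u\in V^{\otimes(\ell-a)}$ and $v\in V^{\otimes(\ell-e)}$ we have
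\[ (\lambda\otimes\mu)(uR_jv)=\xi(x\cdot uR_jv)=0. \]
So every relation is annihilated by $L_a\otimes K_e$.

Now fix the numbers $a,e,d_{-a},\dots,d_e$ subject to (\ref{window}). The chains $L_1,\dots,L_a$ and $K_1,\dots,K_e$ with these dimensions and satisfying (\ref{chain}) form a tower of $\ell$ Grassmann bundles. Each has relative dimension at most $md^2$. So the tower is a projective variety of dimension at most
\[ \ell\, m\,d^2\leq\ell\,m^{\ell/3+3}d_{-a}d_e<r\,d_{-a}d_e. \]
For each point of the tower, the $r$-tuples annihilated by $L_a\otimes K_e$ form a subspace of codimension $r\,d_{-a}d_e$ in $(V^{\otimes\ell})^r$. The union of these subspaces is therefore a proper closed subset. There are finitely many choices of the numbers, and the complement of the resulting closed subsets is the required open set.
\end{proof}

For relations in several degrees a single block length may not be enough, since one degree can be divisible by every integer up to another. We treat the degrees one scale at a time.

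\begin{theorem}\label{several}
For every $Q$ and every $t\geq1$ there are $\varepsilon>0$ and $\ell_0$ with the following property. Suppose the relations occur in at most $t$ different degrees, all at least $\ell_0$, and that for each $\ell$ at most $\rho^{\varepsilon\ell}$ relations have degree $\ell$. Then $A$ is large.
\end{theorem}

\begin{proof}
Let $\mathcal Q$ consist of $Q$ and all quivers with one vertex and at least two loops. The constants $C,h$ in (\ref{growth}) can be chosen uniformly on $\mathcal Q$, and the spectral radii are bounded below by some $\rho_0>1$. We prove the following claim by induction on $t$.

\emph{Consider a sequence of quivers in $\mathcal Q$, each with relations divided into $t$ groups. Suppose that the $i$-th group has at most $r_i\geq1$ elements, with degrees in $[k_i,k_i+2]$, and that along the sequence}
\[ k_i\to\infty,\qquad (\log_\rho r_i)/k_i\to0\qquad(1\leq i\leq t). \]
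\emph{Then some algebra in the sequence is large.}

Empty groups are allowed. The claim implies the theorem, since counterexamples with $\varepsilon=1/n$ and $\ell_0=n$ would form such a sequence. The case $t=0$ holds because $c(N)\geq2$ for some $N$.

Let $t\geq1$. After passing to a subsequence and renumbering, we may assume that $k_1$ is the least of the $k_i$ and that $k_i/k_1\to\tau_i\in[1,\infty]$. Call the $i$-th group \emph{low} if $\tau_i$ is finite, and \emph{high} otherwise. Choose $0<\nu<1$ such that $\tau_i/\nu\notin\ZZ$ for each low group, and put $N=h\lceil\nu k_1/h\rceil$. There are constants $0<\delta<1$ and $B\geq1$ such that, far enough along the sequence, every degree $\ell$ in a low group satisfies
\[ N\leq\ell,\qquad\|\ell\|\geq\delta N,\qquad 1+\lceil\ell/N\rceil\leq B. \]

Take $s=\lfloor\rho^{\delta N/(2B)}\rfloor$, which tends to infinity. There are at most $\rho^{o(N)}$ low relations. For these, (\ref{Ebound}) gives
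\[ s^BE+s\leq\rho^N\bigl(C^2N\rho^{-\delta N/2+o(N)}+\rho^{-N/2}\bigr). \]
Since $\rho\geq\rho_0$, this is eventually at most $\rho^N/C$. Proposition \ref{count} now provides a block map $\varphi$ of length $N$ and rank $s$ that solves all the low relations.

Let $R$ run through a high group, say the $i$-th, and consider the non-zero elements $\Phi(uRv)\in F^{(s)}$ with $|u|,|v|<N$. There are at most
\[ r_i'=C^2N\rho^{2N}r_i \]
of them. Their degrees lie in $[k_i',k_i'+2]$, where $k_i'=\lceil k_i/N\rceil\to\infty$. Eventually $\log_\rho s\geq\delta N/(4B)$, so
\[ \frac{\log_s r_i'}{k_i'}\leq\frac{4B}{\delta}\cdot\frac{\log_\rho r_i+O(N)}{k_i}\longrightarrow0. \]
We have produced a sequence as in the claim, on quivers with $s$ loops. It has fewer than $t$ groups, because the first group was low. By induction one of its algebras is large, and Lemma \ref{compose} completes the proof.
\end{proof}

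\begin{cor}
Let $Q$ have one vertex, and assume the hypotheses of Theorem \ref{one}(2) or of Theorem \ref{several}. Then $A$ contains a free algebra on two homogeneous generators, and it maps onto a prime noetherian graded algebra of linear growth.
\end{cor}

\begin{proof}
Proposition \ref{families} gives the free subalgebra. It also gives a simple module $S$ of finite dimension at least two, and such a module is not nilpotent. Send $a\in A_j$ to $a_S\otimes z^j\in\End(S)\otimes\KK[z]$, where $a_S$ is its action on $S$. Let $\overline A$ be the image. Its graded pieces are non-zero and have bounded dimension, so it has linear growth.

By Burnside's theorem $A$ maps onto $\End(S)$. Hence $a\overline Ab\neq0$ for all non-zero homogeneous $a,b\in\overline A$. Taking top degree components shows that $\overline A$ is prime. A finitely generated prime algebra of Gelfand-Kirillov dimension one is noetherian, by the theorem of Small and Warfield \cite{SW}.
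\end{proof}

\section{A Geometric Application.}\label{secdt}

Now let $\KK=\CC$, and let $W$ be a superpotential on $Q$. Fix a non-zero framing vector $\mathbf f$. As in \cite{morrison}, let $\DT^{Q,W}(\mathbf v,\mathbf f)$ be the critical locus of $\Tr W$ on the moduli space of representations of dimension $\mathbf v$ generated by their framing vectors. Its points are the framed representations on which all cyclic derivatives $\partial_\alpha W$ vanish, and its virtual dimension is zero. Forgetting the framing and taking the semisimplification defines a morphism
\[ \pi_{\mathbf v}:\DT^{Q,W}(\mathbf v,\mathbf f)\longrightarrow\mathcal S^Q(\mathbf v) \]
to the affine variety of semisimple representations of $Q$.

A general homogeneous polynomial in commuting variables has an isolated critical point. One might expect in the same way that $\pi_{\mathbf v}$ is constant for a general homogeneous $W$, so that the moduli spaces are proper. This does happen in low degree. For example, $W=x^2y+y^4$ has a finite dimensional graded Jacobi algebra \cite{DW}. In large degree it fails for every superpotential.

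\begin{theorem}
Assign positive integer weights to the arrows of $Q$, and fix $t\geq1$. There is an integer $k_0$ with the following property. Let $W$ be a sum of at most $t$ weighted homogeneous superpotentials, each of degree at least $k_0$. Then for every $\mathbf f\neq0$ there are $c>0$ and infinitely many $\mathbf v$ such that
\[ \dim\,\pi_{\mathbf v}\bigl(\DT^{Q,W}(\mathbf v,\mathbf f)\bigr)\geq c\,|\mathbf v|^2. \]
This bound is already attained by the simple representations in the image. In particular these moduli spaces are not proper.
\end{theorem}

\begin{proof}
Choose the vertex $o$ so that $f_o>0$. There are finitely many choices, so $k_0$ may be allowed to depend on $o$. Replace each arrow of weight $a$ by a path of length $a$. The resulting quiver $Q'$ is again strongly connected and has more arrows than vertices. Weighted degree in $Q$ becomes length in $Q'$.

Write $W=\sum_jW_j$ with each $W_j$ weighted homogeneous, and impose on $Q'$ the relations $\partial_\alpha W_j=0$ for all $j$ and all arrows $\alpha$ of $Q$. The number of these relations is bounded in terms of $Q$ and $t$. Their degrees are at least $k_0$ minus the largest weight. By Theorem \ref{several} the algebra they define is large, provided $k_0$ is big enough.

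Restrict the modules $M(Y)$ of Lemma \ref{module} to the vertices of $Q$. This gives representations of $Q$ on which every $\partial_\alpha W$ vanishes. The quivers $Q$ and $Q'$ have the same closed paths at $o$, so the elements $c_1,c_2$ lie in $\CC Q$, and $Y$ is still an $F^{(2)}$-submodule of the space at $o$. The proof of Proposition \ref{families} therefore applies to the Jacobi algebra of $W$. For every $n$ it gives a dimension vector with $n\leq v_o$ and $|\mathbf v|\leq\Delta n$, and a family of simple modules of that dimension vector depending on at least $n^2+1$ parameters.

Each of these modules is generated by any non-zero vector at $o$. So each lies in the image of $\pi_{\mathbf v}$, and we may take $c=\Delta^{-2}$. Finally, a proper scheme has finite image in an affine variety.
\end{proof}

Thus the virtual count of \cite{thomas} is not available in all dimension vectors for any of these superpotentials, however general its coefficients. Their invariants have to be defined in a way that allows non-compact moduli, as the virtual motives of \cite{BBS,morrison} do.

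\end{document}
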